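# INFINITELY DIVISIBLE SQUARED GAUSSIAN PROCESSES WITH ARBITRARY COVARIANCE AND MEAN

Claude

*Autonomous unpublished manuscript*

We remove the continuity and nondegeneracy assumptions from the Eisenbaum–Kaspi characterization of infinitely divisible squared Gaussian processes, and we extend it to noncentered vectors. In every dimension we determine when the critical point of Marcus and Rosen is positive, and we give optimal bounds for it.

**1. Introduction.** Lévy's problem asks which Gaussian vectors have an infinitely divisible square, the square being taken coordinatewise. Griffiths [7] and Bapat [1] solved it for centered nonsingular vectors. Eisenbaum and Kaspi [4] then showed that the admissible covariances are those of the form $d(x)g(x,y)d(y)$, where $g$ is the Green function of a transient symmetric Markov process. They assume that the process is centered and that its covariance is positive definite. For an infinite index set they also need a continuous covariance on a separable locally compact metric space. Their extension to permanental processes [5] retains the continuity assumption.

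Our first result, Theorem 3.2, allows any index set and any covariance. The only restriction is that the Gaussian space be separable, and we show that this is necessary.

Removing the centering is harder. Let $\eta$ be a centered Gaussian vector and $m$ a deterministic vector. Marcus and Rosen [12] determined when $(\eta+\alpha m)^2$ is infinitely divisible for *all* real $\alpha$. In [13] they found that in dimension two, when this fails, infinite divisibility persists up to a strictly positive critical value of $|\alpha|$. They could not treat dimension three, and asked for an argument independent of the dimension. Kogan [10] bounded the critical point from above and showed that it can vanish, leaving its positivity open beyond dimension two. Recently Zhao [14] proved that a translation can never create infinite divisibility. These last two results are necessary conditions.

We prove the corresponding sufficient conditions. Write the mean as the potential of a signed charge. Then $(\eta+\alpha m)^2$ is infinitely divisible for some $\alpha\neq0$ exactly when the Markov process can jump from every positively charged point to every negatively charged point (Theorem 3.4). Theorem 3.5 gives optimal bounds for the critical point, and its exact value in many cases, including all vectors of dimension at most three. In the remaining cases we have only a variational formula for it (Remark 4.3), not a closed one.

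Section 2 recalls the known criteria. The results are stated in Section 3 and proved in Section 4. In Section 5 we show that smooth, compactly supported means distinguish Brownian motion from the fractional Brownian motions of smaller index.

**2. The criterion of Bapat and the critical point.** Throughout, positive definite means strictly positive definite. A positive definite symmetric matrix is an *$M$-matrix* if its off-diagonal entries are nonpositive. Its inverse is then strictly positive on each irreducible block and zero elsewhere. As in [4], a matrix is *diagonally dominant* if its row sums are nonnegative. A *signature matrix* is a diagonal matrix with diagonal entries $\pm1$.

THEOREM A (Bapat [1]). *A centered Gaussian vector with positive definite covariance $G$ has an infinitely divisible square if and only if $SG^{-1}S$ is an $M$-matrix for some signature matrix $S$.*

THEOREM B (Zhao [14], Section 13). *If a Gaussian vector $\xi$, possibly singular, has an infinitely divisible square, then so has $\xi-\mathbb E\xi$.*

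For completeness we include a proof of Theorem B in Section 4.

Let $\eta$ be centered, indexed by a finite set $T$, with positive definite covariance $G$. For $m\in\mathbb R^T$ put
$$Q=G^{-1},\qquad h=Qm,\qquad c_{ij}=-Q_{ij}\quad(i\ne j).$$
Independent blocks can be treated separately, and changing the signs of coordinates does not affect their squares. By Theorems A and B, the study of $(\eta+\alpha m)^2$ therefore reduces to the case where $Q$ is an irreducible $M$-matrix.

In that case, the values of $\alpha$ for which $(\eta+\alpha m)^2$ is infinitely divisible form a closed interval $\{|\alpha|\le\alpha_c\}$ (see Remark 4.3). We call $\alpha_c\in[0,\infty]$ the *critical point*. Set
$$P=\{i:h_i>0\},\qquad N=\{j:h_j<0\},\qquad k=\min(|P|,|N|),$$
$$\kappa_{ij}=\frac{|h_ih_j|}{c_{ij}}\in(0,\infty]\quad(i\neq j\text{ in }P\cup N),\qquad \kappa=\max_{i\in P,\,j\in N}\kappa_{ij}.$$

THEOREM C. (i) (Marcus and Rosen [12]) *If $k=0$, then $\alpha_c=\infty$.*

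(ii) (Kogan [10], for constant $m$) *If $k\ge1$, then $\alpha_c^2\le1/(2\kappa)$.*

We shall recover both statements for general $m$.

**3. Necessary and sufficient conditions for infinite divisibility.** We use the terminology of [6].

DEFINITION 3.1. Let $X$ be a transient symmetric Hunt process on a locally compact separable metric space $E$, with a regular Dirichlet form $(\mathcal E,\mathcal F)$. Let $E_0$ be the set of points of positive capacity. For $x\in E_0$, evaluation of the quasi-continuous version $\tilde u$ at $x$ is continuous on the extended Dirichlet space $\mathcal F_e$. Hence $\tilde u(x)=\mathcal E(u,g_x)$ for a unique $g_x\in\mathcal F_e$. The *Green function* of $X$ on $E_0$ is $g(x,y)=\mathcal E(g_x,g_y)$.

This is the usual potential density: $g(x,y)$ is the expected total local time at $y$ of the process started at $x$.

THEOREM 3.2. *Let $\eta$ be a centered Gaussian process indexed by an arbitrary set $T$, with covariance $G$. The following are equivalent.*

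(i) *The process $\eta^2$ is infinitely divisible, and the linear span of $(\eta_t)_{t\in T}$ in $L^2$ is separable.*

(ii) *There exist a process $X$ as in Definition 3.1 and maps $\iota:T\to E_0$ and $d:T\to\mathbb R$ such that*
$$G(s,t)=d(s)\,g(\iota s,\iota t)\,d(t),\qquad s,t\in T.$$

*If $G$ is positive definite, $\iota$ can be taken injective. If moreover the inverses of its finite principal submatrices are diagonally dominant $M$-matrices, one can take $d=1$.*

REMARK 3.3. An uncountable family of independent standard normal variables has an infinitely divisible square, so separability cannot be omitted from (i). By Theorem B, (ii) remains necessary for infinite divisibility when a separable process is given an arbitrary mean.

If $G$ is continuous and positive definite on a separable topological space $T$, our $\iota$ and $d$ are continuous, and $d>0$ when $T$ is connected. This recovers Theorem 3.4 of [4]. As there, where a Ray–Knight compactification is invoked, the state space may be larger than the index set.

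The next theorem reduces to Theorem 3.2 of [4] when $m=0$.

THEOREM 3.4. *Let $\eta$ be a centered Gaussian vector indexed by a finite set $T$, with an irreducible positive definite covariance $G$, and let $m\in\mathbb R^T$. Then $(\eta+\alpha m)^2$ is infinitely divisible for some $\alpha\ne0$ if and only if there are real functions $d$ and $q$ such that*
$$G(x,y)=d(x)g(x,y)d(y),\qquad m(x)=d(x)\sum_y g(x,y)q(y),$$
*where $g$ is the Green function of a transient symmetric Markov process on $T$ whose jump rate from $x$ to $y$ is positive whenever $q(x)q(y)<0$.*

It follows from a quantitative result.

THEOREM 3.5. *Assume that $Q$ is an irreducible $M$-matrix and that $k\ge1$. Then*

(i) $\alpha_c^{-2}\le 2\sum_{j\in N}\max_{i\in P}\kappa_{ij}$;

(ii) $\alpha_c^{-2}\le 2\max\{\kappa_{ij}: i\in P,\ j\in P\cup N,\ j\ne i\}$.

*The same bounds hold with $P$ and $N$ exchanged. In particular,*
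$$\frac1{2k\kappa}\le\alpha_c^2\le\frac1{2\kappa}.\tag{1}$$
*For every $k$, each bound in (1) is attained, with $\kappa$ finite.*

Thus Kogan's bound is exact when $k=1$, and more generally when $\kappa_{ij}\le\kappa$ within one of the sets $P$, $N$. On the other hand, it can overestimate $\alpha_c^2$ by the factor $k$.

COROLLARY 3.6. *Let $G$ be irreducible and positive definite, of size at most three. Then $(\eta+m)^2$ is infinitely divisible if and only if, for some signature matrix $S$, both $SQS$ and $S(Q-2hh^{\mathsf T})S$ have nonpositive off-diagonal entries.*

**4. Proofs.** We first dispose of singular covariances; compare [14], Corollary 13.2.

LEMMA 4.1. *Let $\xi$ be a Gaussian vector with an infinitely divisible square. If its centered coordinates are nonzero and pairwise nonproportional, its covariance is nonsingular.*

PROOF. Otherwise, after passing to a minimal dependent subfamily, we have $\xi_0=b_0+\sum_{i=1}^nb_i\xi_i$, where $n\ge2$, $b_1\cdots b_n\ne0$ and $(\xi_1,\dots,\xi_n)$ is nonsingular. The support of $\xi^2$ consists of the squares of the points of this hyperplane.

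Each $\xi_i^2$ has $0$ in its support, so the nonnegative infinitely divisible vector $\xi^2$ has no drift. Its support is therefore the closure of the set of finite sums of points in the support of its Lévy measure. In particular, it contains $0$ and is stable under addition. The first property gives $b_0=0$. The second, applied to $(b_1^2,1,0,0,\dots)$ and $(b_2^2,0,1,0,\dots)$, gives $b_1^2+b_2^2=(b_1\pm b_2)^2$, which is false. □

Now let $\xi=\eta+m$ be nonsingular, with no assumption on the signs of the $c_{ij}$. We compute its possibly signed Lévy measure by an expansion over walks. Such expansions are classical; see [11] for the loop measure and [2] for densities of local times.

Fix $A\subset T$ with $|A|\ge2$, and $x\in\mathbb R_+^A$. A *walk* is a sequence $\gamma=(v_0,\dots,v_r)$ in $A$, with consecutive terms distinct, which visits every point of $A$. Let $n_v$ be the number of visits to $v$, and put
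$$w(\gamma)=\prod_{l=1}^rc_{v_{l-1}v_l}\prod_{v\in A}\frac{x_v^{\,n_v-1}}{(n_v-1)!}.$$
For a closed walk ($v_0=v_r$), define $n_v^\circ$ and $w^\circ(\gamma)$ in the same way, but without counting the visit at time $0$. Set
$$p_{ij}=\sum_{\gamma:\,i\to j}w(\gamma),\qquad \rho=\sum_{\gamma\text{ closed}}\frac{w^\circ(\gamma)}{r(\gamma)},\qquad \nu_A(x)=\rho+\sum_{i,j\in A}h_ih_jp_{ij}.$$
These series converge absolutely and locally uniformly, and $p_{ij}=p_{ji}$. For $A=\{i\}$ and $x>0$, put $\nu_A(x)=1/x+h_i^2$.

With $\Lambda=\operatorname{diag}(\lambda_i)$, we have $\mathbb E\exp(-\frac12\sum\lambda_i\xi_i^2)=\exp\frac12(\Phi(\lambda)-\Phi(0))$, where
$$\Phi(\lambda)=-\log\det(Q+\Lambda)+h^{\mathsf T}(Q+\Lambda)^{-1}h.$$

LEMMA 4.2. *Consider the following properties:*

(a) *$\xi^2$ is infinitely divisible;*

(b) *for each $i$, and when all coordinates of $\lambda$ are large, $-\partial_i\Phi(\lambda)$ is the Laplace transform of a positive measure on $\mathbb R_+^T$;*

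(c) *$\nu_A\ge0$ for every $A$.*

*Then* (a) $\Rightarrow$ (b) $\Rightarrow$ (c)*. If $Q$ is an $M$-matrix, then* (c) $\Rightarrow$ (a)*.*

PROOF. The Lévy–Khintchine formula gives (a) $\Rightarrow$ (b).

Let $Z=\operatorname{diag}(z_v)$ with $z_v=(Q_{vv}+\lambda_v)^{-1}$, and let $C=(c_{ij})$, with zero diagonal. For large $\lambda$,
$$\Phi(\lambda)=\sum_v\log z_v+\sum_{r\ge1}\frac{\operatorname{tr}(CZ)^r}{r}+\sum_{r\ge0}h^{\mathsf T}Z(CZ)^rh.\tag{2}$$
Expand the matrix products, group the terms by the set of visited points, and use $z^n=\int_0^\infty e^{-x/z}x^{n-1}dx/(n-1)!$. This gives
$$-\partial_i\Phi(\lambda)=\sum_{A\ni i}\int_{\mathbb R_+^A}x_i\,\nu_A(x)\,e^{-\sum_{v\in A}(Q_{vv}+\lambda_v)x_v}\,dx.$$
The terms are carried by disjoint faces of the orthant, so uniqueness of Laplace transforms gives (b) $\Rightarrow$ (c).

If $Q$ is an $M$-matrix, the Perron–Frobenius theorem shows that $Z^{1/2}CZ^{1/2}$ has spectral radius less than $1$ for all $\lambda\ge0$. Then (2) converges absolutely for all $\lambda\ge0$, and
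$$\Phi(0)-\Phi(\lambda)=\sum_A\int_{\mathbb R_+^A}(1-e^{-\lambda\cdot x})\,e^{-\sum_{v\in A} Q_{vv}x_v}\,\nu_A(x)\,dx.$$
Under (c), this is a Lévy–Khintchine representation. □

REMARK 4.3. Replacing $m$ by $\alpha m$ multiplies $\sum h_ih_jp_{ij}$, and each $\kappa_{ij}$, by $\alpha^2$. If $Q$ is an $M$-matrix, $\rho$ and the $p_{ij}$ are nonnegative. This proves Theorem C(i). It also shows that the admissible $\alpha$ form a closed symmetric interval, with
$$\alpha_c^{-2}=\sup_{A,\,x>0}\frac1\rho\Big(-\sum_{i,j\in A}h_ih_jp_{ij}\Big)_+ .$$
The supremum is over the sets $A$ with $|A|\ge2$ that are connected in the graph with edges $\{i,j\}$, $c_{ij}\ne0$.

At $x=0$ only walks that visit each point once contribute. If $A$ is an edge $\{i,j\}$ of this graph, or an induced path from $i$ to $j$ with at least two edges, we get respectively
$$\nu_A(0)=c_{ij}^2+2c_{ij}h_ih_j,\qquad \nu_A(0)=2h_ih_j\prod_ec_e.\tag{3}$$
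These two formulas prove Theorem C(ii). The second applies, along a shortest path, when $\kappa=\infty$.

PROOF OF THEOREM B. By Lemma 4.1 we may assume that $\xi$ is nonsingular. Suppose that no signature matrix makes $Q$ an $M$-matrix. Then the graph has a cycle with $\prod c_e<0$, and a shortest such cycle $A$ has no chord.

For an edge $e=\{i,j\}$ put $t_e=h_ih_j/c_{ij}$. By (3), $t_e\ge-1/2$. Since $\nu_A(0)=2(1+\sum t_e)\prod c_e$ is nonnegative, we have $\sum t_e\le-1$, the sum being over the edges of the cycle.

If $|A|\ge4$, any two nonadjacent points $i,j$ of $A$ are joined by two induced paths whose products have opposite signs. By (3), $h_ih_j=0$. Hence at most one $t_e$ is nonzero, a contradiction.

If $A=\{1,2,3\}$, we may assume $h_3\ne0$. At $(0,0,x)$ we have $p_{11}=p_{22}=0$, $p_{33}=x\rho$, and
$$\rho=2c_{12}c_{13}c_{23}+xc_{13}^2c_{23}^2,\qquad p_{12}=c_{13}c_{23},\qquad \frac{p_{13}}{c_{23}}=\frac{p_{23}}{c_{13}}=c_{12}+xc_{13}c_{23}.$$
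For $x=-c_{12}/(c_{13}c_{23})>0$, this gives $\nu_A=c_{12}c_{13}c_{23}(1+2t_{12}+xh_3^2)<0$. This is again a contradiction, and Theorem A concludes the proof. □

PROOF OF THEOREM 3.2. Assume (ii). The space $\mathcal F_e$ is separable, hence so is the span of $\eta$. For distinct $x_1,\dots,x_n\in E_0$, regularity shows that the $g_{x_i}$ are linearly independent. The inverse $L$ of $(g(x_i,x_j))$ satisfies
$$v^{\mathsf T}Lv=\min\{\mathcal E(u,u):\tilde u(x_i)=v_i\text{ for all }i\}.$$
Since $\mathcal E(|u|,|u|)\le\mathcal E(u,u)$, taking $v_i=1$, $v_j=-1$ and the other coordinates zero gives $L_{ij}\le0$. Now apply Theorem A, noting that repeating or rescaling coordinates preserves infinite divisibility.

Assume (i), with $\eta$ not identically zero. We follow the passage from compatible finite networks to a form, due to Kigami [9], and the regular representation of that form, as in Hinz, Kelleher and Teplyaev [8].

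*Step 1: normalization.* Discard the zero coordinates and keep one coordinate in each proportionality class. The others can be restored at the end by extending $\iota$ and $d$. By Lemma 4.1, $G$ is now positive definite.

By Theorem A, the relation $G(s,t)\ne0$ is an equivalence relation. Choose a base point in each class, let $o(t)$ be the base point of the class of $t$, and put
$$d(t)=G(t,o(t)),\qquad \Gamma(s,t)=\frac{G(s,t)}{d(s)d(t)}.$$
Let $F$ be a finite set stable under $o$, and let $D=\operatorname{diag}(d(t))_{t\in F}$. In Theorem A one can take $S=\operatorname{sign}D$, so $\Gamma_F^{-1}=DG_F^{-1}D$ is an $M$-matrix. Its row sum at $t$ is $d(t)>0$ if $t$ is a base point, and $0$ otherwise. Hence
$$u_F^{\mathsf T}\Gamma_F^{-1}u_F=\sum_{\{s,t\}\subset F}a_{st}(u(s)-u(t))^2+\sum_{t\in F}a_tu(t)^2,\qquad a_{st},a_t\ge0.\tag{4}$$
Under the last hypothesis of the theorem, (4) already holds with $d=1$.

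Let $H$ be the reproducing kernel Hilbert space of $\Gamma$, which is separable. A function $u$ belongs to $H$ exactly when (4) is bounded over $F$, and the supremum is $\|u\|^2$. Normal contractions therefore operate on $H$, and the bounded elements of $H$ form an algebra.

Write $\Gamma_t=\Gamma(t,\cdot)$. The function $\Gamma_t/\Gamma(t,t)$ is the unique element of least norm with value $1$ at $t$. Truncating it shows that $0\le\Gamma_t\le\Gamma(t,t)$.

*Step 2: the state space.* Choose a countable $T_0\subset T$ such that $\{\Gamma_t:t\in T_0\}$ is dense in $\{\Gamma_t:t\in T\}$. Put
$$\iota s=(\Gamma(t,s))_{t\in T_0}\in\prod_{t\in T_0}[0,\Gamma(t,t)].$$
This map is injective and omits $0$. Let $E=\overline{\iota T}\setminus\{0\}$, a locally compact separable metrizable space, and identify $T$ with $\iota T$. For each $s\in T$ there are $t_n\in T_0$ such that
$$t_n\to s\text{ in }E,\qquad u(t_n)\to u(s)\quad\text{for all }u\in H.\tag{5}$$
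Let $\mathcal A$ be the algebra of polynomials in the coordinates without constant term. By the Stone–Weierstrass theorem, $\mathcal A$ is uniformly dense in the continuous functions vanishing at infinity on $E$. Restricted to $T$, it is a dense subspace of $H$.

*Step 3: the process.* Let $\mu=\sum_{t\in T_0}\mu_t\delta_t$, with $\mu_t>0$ and $\sum\mu_t(1+\Gamma(t,t))<\infty$. This measure has full support. By (5) and the bound $u(t)^2\le\Gamma(t,t)\|u\|^2$, the space $H$ embeds continuously and injectively into $L^2(\mu)$ and $L^1(\mu)$. So $\mathcal E(u,u)=\|u\|^2$ is a transient Dirichlet form with $\mathcal F=\mathcal F_e=H$.

For $u\in\mathcal A$, the functions $u-((-\varepsilon)\vee u\wedge\varepsilon)$ have compact support. They converge to $u$ uniformly and in $H$ as $\varepsilon\to0$ ([6], Theorem 1.4.2). The form is thus regular, and it has an associated symmetric Hunt process ([6], Theorem 7.2.1).

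Let $s\in T$. If $u\ge1$ $\mu$-a.e. on a neighborhood of $s$, then $u(s)\ge1$ by (5), so $\|u\|^2\ge1/\Gamma(s,s)$. Hence $s\in E_0$. The continuous functionals $u\mapsto\tilde u(s)$ and $u\mapsto u(s)$ agree on $\mathcal A$, and therefore on $H$. This means that $g_s=\Gamma_s$, which proves (ii). □

The next lemma is the main step towards Theorem 3.5. It shows that walks whose two ends have charges of the same sign compensate for the negative terms of $\nu_A$, up to a multiple of $\rho$ that does not depend on $x$.

LEMMA 4.4. *Suppose that all $c_{ij}\ge0$, that $P\neq\varnothing$, and that $\kappa_j:=\max_{i\in P}\kappa_{ij}$ is finite for every $j\in N$. Then, for $|A|\ge2$,*
$$\nu_A\ge\Big(1-2\sum_{j\in N}\kappa_j\Big)\rho.$$

PROOF. We may assume that all $x_v>0$. All sums over $P$ and $N$ below are restricted to $A$.

Put $b_j=|h_j|/\kappa_j$ for $j\in N$. Replace each edge $\{i,j\}$, with $i\in P$ and $j\in N$, by two parallel edges: a *marked* one of weight $h_ib_j$, and an unmarked one of weight $c_{ij}-h_ib_j\ge0$. Walks now record the edges they use, which leaves $\rho$ and $p_{ij}$ unchanged.

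Let $U_j$ be the number of steps of a walk along marked edges incident to $j$, and put
$$y_j=|h_j|\sqrt{x_j},\qquad Y=\sum_{j:\,U_j\ge1}y_j.$$
For a function $F\ge0$ of $U=(U_j)_{j\in N}$, write $\rho[F]=\sum_{\text{closed}}w^\circ F/r$.

Let $\mathcal L_j$ be the set of closed walks starting at $j$, and $\mathcal L_j^*$ the subset of those whose last step is marked. Rotation and reversal of closed walks preserve $w^\circ$ and $U$, and reversal exchanges steps into $j$ with steps out of $j$. Hence
$$\sum_{\mathcal L_j}\frac{w^\circ F}{n_j^\circ}=\rho[F],\qquad \sum_{\mathcal L_j^*}w^\circ F=\tfrac12\rho[U_jF].\tag{6}$$
The first identity gives $p_{jj}=x_j\rho$. Deleting the last step in the second gives $b_j\sum_{i\in P}h_ip_{ji}=\frac12\rho[U_j]$. Therefore
$$\nu_A=\rho+S_P+S_N-\sum_{j\in N}\kappa_j\rho[U_j],\tag{7}$$
where $S_P=\sum_{i,i'\in P}h_ih_{i'}p_{ii'}$ and $S_N=\sum_{j,l\in N}h_jh_lp_{jl}$.

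We shall use the following averaging. Suppose that a walk ends with $n$ consecutive excursions from $j\in N$. Permuting and reversing these excursions preserves the weight and $U$. Let $u_e\in\{0,1,2\}$ count the marked steps among the first and last steps of the excursion $e$. Under a uniformly chosen rearrangement, the last step of the walk is marked with probability
$$\frac1{2n}\sum_eu_e\le\frac{U_j}{2n}.\tag{8}$$
If the excursions make up the whole walk and $n\ge2$, the first and last steps are both marked with probability
$$\frac{\sum_{e\ne e'}u_eu_{e'}}{4n(n-1)}\ge\frac{U_j(U_j-2)}{4n(n-1)}.\tag{9}$$

*Step 1: a lower bound for $S_P$.* Let $\tau$ be a walk from $i\in P$ to $i'\in P$. Allocate the fraction $y_j/Y(\tau)$ of its contribution $h_ih_{i'}w(\tau)$ to each $j$ with $U_j(\tau)\ge1$. These fractions sum to at most $1$.

For fixed $j$, close $\tau$ by the marked steps $j\to i$ and $i'\to j$. This is a bijection from the walks with both ends in $P$ and $U_j\ge1$ onto the walks $\sigma\in\mathcal L_j$ with marked first and last steps and $U_j\ge3$. It preserves $Y$. With $n=n_j^\circ(\sigma)=n_j(\tau)+1$, we have
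$$h_ih_{i'}w(\tau)=\frac{n-1}{b_j^2x_j}\,w^\circ(\sigma)=\frac{(n-1)\kappa_j^2}{y_j^2}\,w^\circ(\sigma).$$
By (9) and the first identity in (6),
$$S_P\ge\sum_{j\in N}\rho\Big[\mathbf 1_{\{U_j\ge3\}}\frac{\kappa_j^2\,U_j(U_j-2)}{4y_jY}\Big].\tag{10}$$

*Step 2: a lower bound for $S_N$.* Let $j\ne l$ belong to $N$. Consider the walks $\tau$ from $j$ to $l$ that make $n\ge1$ excursions from $l$ after their first visit to $l$. By (8),
$$p_{jl}\ge\sum_\tau\frac{2n}{U_l(\tau)}\,w(\tau),$$
where the sum is over those of these walks whose last step is marked.

Replace that last step $i\to l$ by the marked step $i\to j$. This is a bijection onto $\mathcal L_j^*$. The image $\sigma$ satisfies
$$U_l(\sigma)=U_l(\tau)-1,\qquad w(\tau)=\frac{b_lx_l}{b_jn}\,w^\circ(\sigma).$$
The second identity in (6) now gives
$$p_{jl}\ge\frac{b_lx_l}{b_j}\,\rho\Big[\frac{U_j}{U_l+1}\Big].$$
Average this with the same bound for $p_{lj}=p_{jl}$, and apply the arithmetic–geometric mean inequality. With $\theta_j=\sqrt{U_j/(U_j+1)}$, we obtain
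$$p_{jl}\ge\sqrt{x_jx_l}\,\rho[\theta_j\theta_l].$$
This also holds for $j=l$, since $p_{jj}=x_j\rho$. Hence $S_N\ge\rho[(\sum_jy_j\theta_j)^2]$. Moreover,
$$\Big(\sum_jy_j\theta_j\Big)^2\ge2Y\sum_jy_j\theta_j-Y^2=Y\sum_{j:\,U_j\ge1}y_j(2\theta_j-1),$$
and $2\theta_j-1\ge(1-2/U_j)_+$ when $U_j\ge1$. Thus
$$S_N\ge\sum_{j\in N}\rho\Big[\mathbf 1_{\{U_j\ge3\}}\frac{y_jY(U_j-2)}{U_j}\Big].\tag{11}$$

*Step 3: conclusion.* Add (10) and (11), and apply the arithmetic–geometric mean inequality inside each $\rho[\,\cdot\,]$. We get
$$S_P+S_N\ge\sum_{j\in N}\kappa_j\,\rho[(U_j-2)_+].$$
Substituting in (7) proves the lemma. □

PROOF OF THEOREM 3.5. Part (i) follows from Lemmas 4.2 and 4.4 applied to $\alpha m$. Replacing $m$ by $-m$ exchanges $P$ and $N$. Together with Theorem C(ii), this gives (1).

For (ii), by scaling it suffices to prove that $\xi^2$ is infinitely divisible when $c_{ij}\ge2|h_ih_j|$ for all $i\in P$ and $j\ne i$. Let $B$ be the matrix whose two columns are the positive and negative parts $h^+$ and $h^-$ of $h$. Put
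$$W=\begin{pmatrix}2&2\\2&0\end{pmatrix},\qquad Q'=Q+BWB^{\mathsf T}.$$
The off-diagonal entries of $Q'$ are nonpositive. So, for large $\lambda$, the expansion used in (2) shows that the entries of $R=(Q'+\Lambda)^{-1}$ are Laplace transforms of positive measures. The same is true of $a$, $b$ and $t$, defined by
$$M=B^{\mathsf T}RB=\frac12\begin{pmatrix}a&t\\t&b\end{pmatrix},$$
and these three functions tend to $0$ as $\lambda\to\infty$.

Put $\Delta=\det(I-WM)=(1-t)^2-a(1+b)$. The formulas for a perturbation of rank two give
$$\det(Q+\Lambda)=\Delta\det(Q'+\Lambda),\qquad B^{\mathsf T}(Q+\Lambda)^{-1}B=\frac{M-(\det M)\operatorname{adj}W}{\Delta}.$$
Since $h=h^+-h^-$, it follows that $\Phi=-\log\det(Q'+\Lambda)+\Psi(a,b,t)$, where
$$\Psi=-\log\Delta+\frac{\frac12(a+b)-t-\frac32(ab-t^2)}{\Delta}=\frac32-\log\Delta+\frac{2a+\frac12(1+b)-2(1-t)}{\Delta}.$$
We have $\partial_i\log\det(Q'+\Lambda)=R_{ii}$. Property (b) of Lemma 4.2 will therefore follow if all Taylor coefficients of $\Psi$ at the origin are nonnegative.

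The part of $\Psi$ not involving $a$ is
$$\frac{b}{2(1-t)^2}+\sum_{j\ge1}\Big(\frac2j+\frac{j+1}2-2\Big)t^j,$$
whose coefficients are nonnegative. For $n\ge1$, the coefficient of $a^n$ is
$$\frac{(1+b)^n}{n(1-t)^{2n}}+\frac{2(1+b)^{n-1}}{(1-t)^{2n}}+\frac{(1+b)^{n+1}}{2(1-t)^{2n+2}}-\frac{2(1+b)^n}{(1-t)^{2n+1}}.$$
Only the third term contributes to $b^{n+1}$. For $0\le l\le n$, put $s=n+1-l$ and $L=2n+j$. The coefficient of $a^nb^lt^j$ is then $\frac1n\binom nl\binom{2n+j-1}{j}$ times
$$2s-(L+1)+\frac{(n+1)L(L+1)}{4(2n+1)s}.\tag{12}$$
If $j=0$, (12) equals $(2s-n)(2s-n-1)/(2s)$, which is nonnegative because $2s-n$ is an integer. If $j\ge1$, then $(2n+2)L\ge(2n+1)(L+1)$, so (12) is at least
$$2s-(L+1)+\frac{(L+1)^2}{8s}=\frac{(4s-L-1)^2}{8s}\ge0.$$
This proves (ii).

It remains to show that the bounds in (1) are attained. Take $T=P\cup N$ with $|P|=|N|=k$, $h=\pm1$, and $Q_{ii}=2k$. If all $c_{ij}=1$, then $\kappa=1$, and (ii) gives $\alpha_c^2=1/2$.

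Now let $c_{ij}=1$ between $P$ and $N$, and $c_{ij}=0$ otherwise. Again $\kappa=1$. Every Hamiltonian path has ends of opposite signs, and closes into a unique closed walk of length $2k$. For the mean $\alpha m$ we thus have $\nu_T(0)=(1-2k\alpha^2)\rho(0)$, with $\rho(0)>0$. Together with (1), this gives $\alpha_c^2=1/(2k)$. □

PROOF OF THEOREM 3.4 AND COROLLARY 3.6. By Theorems A and B, infinite divisibility for some $\alpha$ requires that $Q$ be an $M$-matrix up to a signature. Step 1 of the proof of Theorem 3.2 then gives $g^{-1}=DQD$, a diagonally dominant $M$-matrix. So $g$ is the Green function of the transient chain with generator $-g^{-1}$, and $m$ has the stated form with $q=Dh$.

Conversely, in any representation of the stated form, $g^{-1}=DQD$ is an $M$-matrix and $q=Dh$. After changing signs so that $d>0$, the jump rates are positive multiples of the $c_{xy}$, and $q$ has the same signs as $h$. The condition on the jumps thus says that $k=0$ or $\kappa<\infty$. By Theorem C and (1), this is equivalent to $\alpha_c>0$.

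In dimension at most three we have $k\le1$. By Theorem C and (1), $\alpha_c\ge1$ if and only if $c_{ij}+2h_ih_j\ge0$ for all $i\ne j$. This is the corollary. □

**5. The case of fractional Brownian motion.** For $\beta\in(0,2)$, let $(\eta_x)_{x\in\mathbb R}$ be the centered Gaussian process with covariance
$$G(x,y)=|x|^\beta+|y|^\beta-|x-y|^\beta.$$
Its square is infinitely divisible exactly when $\beta\le1$ (see [3] and [4]). The bound of Theorem 3.5(ii) does not depend on the dimension, so it can be applied to this process.

PROPOSITION 5.1. *Let $m$ be a nonzero $C^2$ function with compact support and $m(0)=0$. The set of $\alpha$ for which $(\eta+\alpha m)^2$ is infinitely divisible is*

(i) *an interval $[-\alpha_c,\alpha_c]$ with $0<\alpha_c<\infty$, if $\beta<1$;*

(ii) *$\{0\}$, if $\beta=1$;*

(iii) *empty, if $\beta>1$.*

PROOF. Part (iii) follows from Theorem B.

For (ii), we may assume that $m$ does not vanish identically on $(0,\infty)$. Then $m''$ takes both signs there. Choose two disjoint triples of nearby positive points, with $m''>0$ around one triple and $m''<0$ around the other. On these six points $Q$ is tridiagonal. At the middle point of each triple, $h$ is a negative multiple of the second divided difference of $m$. Two nonadjacent points thus have charges of opposite signs, so $\kappa=\infty$ and Theorem C(ii) applies.

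For (i), note that $G(x,y)>0$ when $x,y\ne0$. If moreover $m(x)\ne0=m(y)$, the pair $\{x,y\}$ has $k=1$. The admissible set is therefore a bounded closed symmetric interval, and we have to show that it is not $\{0\}$.

The reproducing kernel space $H$ of $G$ consists of the continuous functions vanishing at $0$ for which
$$\mathcal E(u,u)=\frac12\iint(u(x)-u(y))^2J(x,y)\,dx\,dy,\qquad J(x,y)=C_\beta|x-y|^{-2-\beta},$$
is finite, where $C_\beta>0$ is a constant. This is the form of the symmetric stable process of index $1+\beta$ killed at $0$.

Let $\mu(dx)=(1+|x|)^{-2-\beta}dx$. Since $|x-y|\le(1+|x|)(1+|y|)$, we have $J\,dx\,dy\ge C_\beta\,\mu\otimes\mu$. Since $u(x)^2\le2|x|^\beta\mathcal E(u,u)$, there is $I<\infty$ such that $\mu(|u|)^2\le I\,\mathcal E(u,u)$ on $H$. The principal value $\int(m(x)-m(y))J(x,y)\,dy$ is bounded by $K(1+|x|)^{-2-\beta}$ for some constant $K$. Hence $|\mathcal E(m,u)|\le K\mu(|u|)$.

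Fix a finite set $F\subset\mathbb R\setminus\{0\}$. For $i\in F$, let $e_i$ be the function of least energy equal to $1$ at $i$ and to $0$ elsewhere on $F$. Then $e_i\ge0$, $c_{ij}=-\mathcal E(e_i,e_j)$ and $h_i=\mathcal E(m,e_i)$.

For $i\ne j$, put $\varphi=e_i/\mu(e_i)$, $\psi=e_j/\mu(e_j)$ and $v=\varphi\wedge\psi$. The function $v$ vanishes on $F$, so it is orthogonal to $\varphi$ and $\psi$. The functions $\varphi-v$ and $\psi-v$ are nonnegative, and their product is zero. Therefore
$$-\mathcal E(\varphi,\psi)=\mathcal E(v,v)-\mathcal E(\varphi-v,\psi-v)\ge\frac{\mu(v)^2}{I}+C_\beta(1-\mu(v))^2\ge\delta,$$
where $\delta=(I+1/C_\beta)^{-1}$. It follows that
$$c_{ij}\ge\delta\,\mu(e_i)\mu(e_j)\ge\delta K^{-2}|h_ih_j|.$$
By Theorem 3.5(ii) and Theorem C(i), the restriction of $(\eta+\alpha m)^2$ to $F$ is infinitely divisible whenever $\alpha^2\le\delta/(2K^2)$. This bound does not depend on $F$. □
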